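\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{tanakatheorem}{Tanaka's theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathcal B}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dens}{dens}

\title[Embeddings in counterexamples to Naimark's problem]
{Every $C^*$-algebra embeds in a counterexample to Naimark's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove in ZFC that every unital $C^*$-algebra $B$ is contained in a unital, simple $C^*$-algebra $A$ with exactly one irreducible representation up to unitary equivalence. There is a conditional expectation from $A$ onto $B$, the algebra $A$ is nuclear whenever $B$ is, and its cardinality is the least possible. The main step is to adjoin, for each irreducible representation of $B$, a unitary with a prescribed wandering subspace. This replaces a pure state by a circle of pure states. In the resulting algebra every pure state is determined by its value at a single element, however large $B$ may be. In particular, there are arbitrarily large unital counterexamples to Naimark's problem. Under the generalized continuum hypothesis, their densities are exactly the cardinals of uncountable cofinality.
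\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A nonzero $C^*$-algebra has a \emph{unique irreducible representation} if any two of its nonzero irreducible representations are unitarily equivalent. Naimark asked in 1951 whether the algebras of compact operators are the only examples \cite{Naimark}. Rosenberg proved that they are the only examples whose irreducible representation acts on a separable Hilbert space \cite{Rosenberg}. Akemann and Weaver found a counterexample under Jensen's diamond principle \cite{AW}, and the additional axiom was recently removed.

\begin{tanakatheorem}[{\cite[Theorem~1.1 and Corollary~6.2]{Tanaka}}]
In ZFC there is a unital, simple $C^*$-algebra of density $\mathfrak c=2^{\aleph_0}$ with a unique irreducible representation and a unique tracial state.
\end{tanakatheorem}

Naimark's question proposed a structure theorem. Now that this theorem is known to fail, one wants to know what structure uniqueness of the irreducible representation does force. We show that it places no restriction at all on subalgebras, and no upper bound on the size of a unital algebra. Write $\widehat B$ for the set of equivalence classes of irreducible representations of $B$.

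\begin{theorem}\label{thm:main}
Every unital $C^*$-algebra $B$ is a unital subalgebra of a simple, purely infinite $C^*$-algebra $A$ with a unique irreducible representation.

Moreover, there is a conditional expectation from $A$ onto $B$, and $A$ is nuclear if and only if $B$ is. The cardinality of $A$ is $(|B|\cdot|\widehat B|)^{\aleph_0}$, which is the least cardinality of any $C^*$-algebra that contains $B$ and has a unique irreducible representation.
\end{theorem}

Nonunital algebras are covered by adjoining a unit. The theorem applies, for example, to $\B(\ell^2)$, to the Calkin algebra, and to $C(Y)$ for every compact Hausdorff space $Y$. Each of these lies in a unital algebra whose unitary group acts transitively on its pure states.

Call a state $\phi$ of a unital $C^*$-algebra a \emph{peak state} if there is a positive element $h$ such that $\phi$ is the only state vanishing at $h$. Peak states are pure, and on a separable algebra every pure state is a peak state. The new ingredient in Theorem~\ref{thm:main} is that this consequence of separability can always be restored.

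\begin{theorem}\label{thm:resolution}
Every unital $C^*$-algebra is a unital subalgebra of a simple, purely infinite $C^*$-algebra all of whose pure states are peak states.
\end{theorem}

The commutative counterpart is false. If all pure states of $C(Y)$ are peak states, then $Y$ is first countable, so $|Y|\le\mathfrak c$ by Arhangel'ski\u\i's theorem \cite{Arh}.

\subsection*{Relation to earlier constructions}
The counterexample of Akemann and Weaver is the union of an $\omega_1$-chain of separable algebras. Under diamond, Farah and Hirshberg used such chains to obtain simple nuclear algebras with any prescribed finite or countably infinite number of irreducible classes \cite{FH}. Calder\'on and Farah weakened the set-theoretic hypothesis for a counterexample \cite{CF}.

Tanaka's algebra is obtained from the CAR algebra in a single step, by adjoining unitaries that match decreasing sequences of projections \cite{Tanaka}. A second ZFC construction, by OpenAI, iterates reduced HNN extensions $\mathfrak c^+$ times \cite{OpenAI}. Its key lemma says that each pure state of the final algebra is determined by a separable subalgebra. Precedents for that idea are in \cite{AWW} and \cite[\S8]{CF}.

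The unital examples just listed have density at most $\mathfrak c^+$. Both ZFC examples have a faithful trace, and all their pure states are peak states. No algebra with these two properties contains $\ell^\infty$ (Proposition~\ref{prop:trace}). Thus a different construction is needed already for $B=\ell^\infty$.

Section~\ref{sec:generated} of this paper is Tanaka's argument \cite[\S\S3--4]{Tanaka}, applied to a different base algebra and reproved in the form we need. Our contribution is the base algebra of Sections~\ref{sec:wandering} and~\ref{sec:pure} and what follows from it. That construction also has antecedents. Replacing every point of a compact space by a copy of another space is Fedorchuk's method of resolutions \cite{Fedorchuk}. Making every old extreme point an average of new ones is the idea of the porcupine examples of Bishop and de Leeuw \cite{BdL}. Our defining relation is a form of Muraki's monotone independence \cite{Muraki}. The word calculus and the proof of pure infiniteness follow the pattern familiar from Cuntz--Pimsner algebras; compare \cite{Kumjian}.

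\subsection*{Outline of the proof}
Tanaka's method requires each pure state to be determined by a sequence of projections. This fails for a free ultrafilter, regarded as a state of $\ell^\infty$. The earlier constructions arrange for pure states to extend uniquely. We begin by doing the opposite.

Choose one pure state $x$ of $B$ from each irreducible class, with support projection $p_x\in B^{**}$. Adjoin a unitary $u_x$ subject to
\[
 (1-p_x)u_x^n(1-p_x)=0\qquad(n\ne0).
\]
These relations can be written using only elements of $B$, and $p_x$ is not adjoined. An eigenvector of $u_x$ is orthogonal to every wandering vector, so it induces the state $x$ on $B$. In fact, for $\lambda\in\T$ the single equation $\phi(u_x)=\lambda$ determines a state of the whole enlarged algebra $C$.

It remains to control all the other pure states of $C$. Each representation of $C$ has a vacuum subspace, as in the Wold decomposition. If the representation is irreducible and the vacuum is nonzero, then some $u_x$ has an eigenvector. If the vacuum is zero, then every vector is approximated by vectors created by long words. Compressing any fixed word between sufficiently long words removes all its letters, and this determines the vector state from countably many data.

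The algebra $C$ is simple and purely infinite. Hence each of its pure states is determined by a decreasing sequence of projections whose differences are all equivalent to $1$. Tanaka's unitaries then join the irreducible classes without creating new ones.

\subsection*{Organization}
Section~\ref{sec:wandering} constructs $C$, and Section~\ref{sec:pure} proves Theorem~\ref{thm:resolution}. Section~\ref{sec:generated} defines $A$ and describes all its representations. Section~\ref{sec:expectation} treats the expectation and nuclearity and completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:consequences} contains the consequences.

\subsection*{Conventions}
Algebras are complex and nonzero, and inner products are linear in the first variable. Put $\theta_{\xi,\eta}\zeta=\ip{\zeta}{\eta}\xi$. Representations of unital algebras are unital and are extended normally to the bidual. We often omit the name of a representation.

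For a pure state $x$ of a unital $C^*$-algebra $D$, let
\[
 J_x=\{a\in D:x(a^*a)=0\},
\]
and let $p_x\in D^{**}$ be the support projection of $x$. We use the following standard facts \cite[\S3.13]{Pedersen}. The left ideal $J_x$ is maximal, $J_xp_x=0$, and $\ker x=J_x+J_x^*$. An increasing approximate unit of $J_x\cap J_x^*$ converges strongly to $1-p_x$. Thus, in a representation on $K$, the space $(1-p_x)K$ is the closed span of $J_x^*K$. If $y$ is a pure state inequivalent to $x$, then
\begin{equation}\label{eq:support}
 p_xdp_x=x(d)p_x,\qquad p_ydp_x=0\qquad(d\in D).
\end{equation}
By Kadison's transitivity theorem, every nonzero vector in an irreducible representation is algebraically cyclic, and equivalent pure states are conjugate by a unitary of $D$.

\section{Wandering unitaries}\label{sec:wandering}

Until the proof of Theorem~\ref{thm:main}, $B$ denotes a unital $C^*$-algebra \emph{without characters}. This can be arranged by passing to $M_2(B)$. Let $X$ be a set of pure states of $B$ containing exactly one state from each irreducible class. Write $(G_x,\pi_x,\xi_x)$ for their GNS triples, and put $e_x=1-p_x$.

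\subsection{Reduced words}
A \emph{wandering system} on a Hilbert space $K$ consists of a representation of $B$ on $K$ and unitaries $u_x\in\B(K)$, $x\in X$, such that
\begin{equation}\label{eq:relation}
 a\,u_x^n\,a'^*=0\qquad(a,a'\in J_x,\ n\in\Z\setminus\{0\}).
\end{equation}
Equivalently,
\begin{equation}\label{eq:wandering}
 u_x^ne_xK\subseteq p_xK\qquad(n\ne0).
\end{equation}
For fixed $x$, the spaces $u_x^ne_xK$, $n\in\Z$, are then mutually orthogonal.

A \emph{word of length} $m\ge0$ is an expression
\begin{equation}\label{eq:word}
 w=b_0u_{x_1}^{n_1}b_1\cdots u_{x_m}^{n_m}b_m
 \qquad(b_j\in B,\ x_j\in X,\ n_j\ne0).
\end{equation}
It is \emph{reduced} if $x_j(b_j)=0$ whenever $1\le j<m$ and $x_j=x_{j+1}$. By \eqref{eq:support}, this means that
\begin{equation}\label{eq:reduced}
 p_{x_j}b_jp_{x_{j+1}}=0\qquad(1\le j<m).
\end{equation}

\begin{lemma}[Reduced words]\label{lem:words}
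In a wandering system, every word is a linear combination of reduced words. If \eqref{eq:word} is reduced and $m\ge1$, then
\begin{equation}\label{eq:propagation}
 u_{x_1}^{n_1}b_1\cdots b_{m-1}u_{x_m}^{n_m}\,e_{x_m}K
 \subseteq u_{x_1}^{n_1}e_{x_1}K\subseteq p_{x_1}K.
\end{equation}
\end{lemma}
\begin{proof}
At a position where the word is not reduced, write $b_j=x_j(b_j)1+(b_j-x_j(b_j)1)$. The first term gives a shorter word, and the second gives a word of the same length with fewer such positions. Induction proves the first assertion. For the second, apply \eqref{eq:wandering} and \eqref{eq:reduced} alternately, starting from the right.
\end{proof}

\subsection{The vacuum}
The \emph{vacuum} of a wandering system is
\[
 K_0=\bigl\{bu_x^ne_x\eta: b\in B,\ x\in X,\ n\ne0,\ \eta\in K\bigr\}^\perp.
\]
Let $q$ be the projection onto $K_0$. It commutes with $B$ and belongs to the von Neumann algebra generated by the system. The vacuum of a reducing subspace $K'$ is $K_0\cap K'$. Define projections $r_x=qp_x$.

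\begin{lemma}[Vacuum compression]\label{lem:vacuum}
The following hold in every wandering system.
\begin{enumerate}
\item The space $r_xK$ is the orthogonal complement of $\bigoplus_{n\in\Z}u_x^ne_xK$. It reduces $u_x$ and contains every eigenvector of $u_x$.
\item For a reduced word \eqref{eq:word},
\[
 qwq=\begin{cases}
 b_0q,&m=0,\\
 b_0u_{x_1}^{n_1}r_{x_1}b_1,&m=1,\\
 0,&m\ge2.
 \end{cases}
\]
\item For the same word, $r_ywr_x=0$ if $y\ne x$, and
\[
 r_xwr_x=\begin{cases}
 x(b_0)r_x,&m=0,\\
 x(b_0)x(b_1)u_x^{n_1}r_x,&m=1\text{ and }x_1=x,\\
 0,&\text{otherwise}.
 \end{cases}
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $n\ne0$, \eqref{eq:wandering} and \eqref{eq:support} give
\[
 p_xbu_y^ne_y=p_xbp_yu_y^ne_y=\delta_{xy}\,x(b)u_x^ne_x.
\]
Thus a vector orthogonal to $e_xK$ belongs to $K_0$ exactly when it is orthogonal to $u_x^ne_xK$ for every $n\ne0$. This proves the description of $r_xK$ and shows that it reduces $u_x$. Let $\eta$ be an eigenvector of $u_x$ and let $\zeta\in e_xK$. The vectors $u_x^n\zeta$ are mutually orthogonal with equal norms, and $|\ip{\eta}{u_x^n\zeta}|$ does not depend on $n$. By Bessel's inequality it is zero.

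(2) For $n\ne0$, write $u_x^nq=u_x^nr_x+u_x^ne_xq$. The first term has range in $r_xK$, and the second has range in $p_xK\cap K_0^\perp$. Hence $qu_x^nq=u_x^nr_x$, which settles $m=1$, and $u_x^nK_0\subseteq p_xK$. If $m\ge2$, it follows from \eqref{eq:reduced} that
\[
 b_{m-1}u_{x_m}^{n_m}b_mK_0\subseteq e_{x_{m-1}}K.
\]
By \eqref{eq:propagation}, $wK_0\subseteq b_0u_{x_1}^{n_1}e_{x_1}K\subseteq K_0^\perp$.

(3) This follows from (1), (2), and the identity $r_ybr_x=\delta_{xy}x(b)r_x$.
\end{proof}

\subsection{The resolved algebra}
Put $G=\bigoplus_xG_x$ and $\pi=\bigoplus_x\pi_x$. The representation $\pi$ is faithful. Fix an infinite cardinal $\mu\ge\dim G$, and let $B$ act on the first tensor factors of
\[
 K^\sharp=(G\otimes\ell^2(\Z))\oplus(G\otimes\ell^2(\mu)).
\]
Then $p_xK^\sharp=(\xi_x\otimes\ell^2(\Z))\oplus(\xi_x\otimes\ell^2(\mu))$. The space $M_{x,0}=e_xK^\sharp$ has dimension $\mu$, since $\dim G_x\ge2$. Decompose
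\[
 \xi_x\otimes\ell^2(\mu)=\bigoplus_{n\ne0}M_{x,n},\qquad\dim M_{x,n}=\mu.
\]
Choose a unitary $u_x$ on $K^\sharp$ with
\[
 u_xM_{x,n}=M_{x,n+1},\qquad
 u_x(\xi_x\otimes\delta_n)=\xi_x\otimes\delta_{n+1}\qquad(n\in\Z).
\]
This defines a wandering system with vacuum $G\otimes\ell^2(\Z)$. Each $u_x$ is a bilateral shift and therefore has no eigenvectors.

Define an isometry $V:G\to K^\sharp$ by $V\eta=\eta\otimes\delta_0\in G\otimes\ell^2(\Z)$. It intertwines the actions of $B$, and $V^*u_x^nr_xV=0$ for $n\ne0$. By Lemma~\ref{lem:vacuum}(2), $V^*wV=0$ for every reduced word of positive length.

Let $F$ be the smallest closed subspace that contains $\ran V$ and reduces the system. Restrict all operators to $F$, and set
\begin{equation}\label{eq:C}
 C=C^*(B,\{u_x:x\in X\})\subseteq\B(F).
\end{equation}
The action of $B$ on $F$ is faithful. By Lemma~\ref{lem:words}, $V^*CV\subseteq\pi(B)$. Hence
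\[
 E:C\longrightarrow B,\qquad E(c)=\pi^{-1}(V^*cV),
\]
is a conditional expectation, and it annihilates every reduced word of positive length. The relations \eqref{eq:relation} are identities in $C$. Consequently \emph{every representation of $C$ is a wandering system}.

\begin{proposition}\label{prop:simple}
The algebra $C$ is simple and purely infinite.
\end{proposition}
\begin{proof}
Fix $x\in X$. We first find isometries $t_N\in C$ such that
\begin{equation}\label{eq:compression}
 \norm{t_N^*ct_N-x(E(c))1}\longrightarrow0\qquad(c\in C).
\end{equation}

The closed span of $J_xJ_x^*$ is a two-sided ideal of $B$ containing $J_x$. If it were proper, it would equal $J_x$ by maximality. Then $\ker x=J_x$ would be an ideal and $x$ would be a character. So the span is dense in $B$. Since $aa'^*+a'a^*\le aa^*+a'a'^*$, some finite sum $\sum_{j=1}^ka_ja_j^*$ with $a_j\in J_x$ is invertible. After multiplying each $a_j$ on the left by the inverse square root of this sum, we may assume that the sum is $1$. For $N\ge1$ put
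\[
 t_N=\sum_{j=1}^ku_x^{jN}a_j^*.
\]
By \eqref{eq:relation} and \eqref{eq:wandering}, $t_N^*t_N=1$ and $p_xt_N=t_N$. Hence $t_N^*bt_N=x(b)1$ for $b\in B$.

Now let $w$ be a reduced word \eqref{eq:word} with $m\ge1$, and let $N>\max_l|n_l|$. Consider $u_x^{-iN}wu_x^{jN}$, where $1\le i,j\le k$. If $x_1=x$, split $b_0$ into a scalar and an element of $\ker x$. If $x_m=x$, do the same with $b_m$. The scalar terms merge adjacent powers of $u_x$. The possible merged exponents are
\[
 n_1-iN,\qquad n_m+jN,\qquad\text{and, when }m=1,\quad n_1+(j-i)N,
\]
and none of them is zero. Thus $u_x^{-iN}wu_x^{jN}$ is a linear combination of reduced words beginning and ending with nonzero powers of $u_x$. By \eqref{eq:propagation}, it maps $e_xF$ into $p_xF$, so $a_iu_x^{-iN}wu_x^{jN}a_j^*=0$. Therefore $t_N^*wt_N=0$. As $E(w)=0$, density proves \eqref{eq:compression}.

Let $c\in C$ be positive and nonzero. The vectors $V\xi_x$ are jointly cyclic for $C$, so $x(E(y^*cy))=1$ for some $x\in X$ and $y\in C$. By \eqref{eq:compression}, $t_N^*y^*cyt_N$ is invertible for large $N$. Hence $z^*cz=1$ for some $z\in C$. Since $C\ne\C$, this proves the proposition.
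\end{proof}

\section{Pure states of the resolved algebra}\label{sec:pure}

We treat the irreducible representations of $C$ in two classes, according to whether the vacuum is zero.

\subsection{Representations with a vacuum}

\begin{proposition}\label{prop:circle}
For $x\in X$ and $\lambda\in\T$, there is exactly one state $\phi_{x,\lambda}$ of $C$ with $\phi_{x,\lambda}(u_x)=\lambda$. It is a peak state, and it is inequivalent to $\phi_{y,\lambda'}$ when $y\ne x$.

In an irreducible representation of $C$ with nonzero vacuum, some $u_x$ has an eigenvector. Every such representation is therefore the GNS representation of some $\phi_{x,\lambda}$.
\end{proposition}
\begin{proof}
The unitary $u_x$ has a nonzero wandering vector in $F$, so its spectrum is $\T$. Hence there is a state $\phi$ with $\phi(u_x)=\lambda$. This equation is equivalent to
\[
 \phi\bigl((u_x-\lambda)^*(u_x-\lambda)\bigr)=0.
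\]
The GNS vector of any such state is an eigenvector of $u_x$. It lies in the range of $r_x$ by Lemma~\ref{lem:vacuum}(1), and Lemma~\ref{lem:vacuum}(3) then determines $\phi$ on every reduced word. So $\phi$ is unique and is a peak state. Since $r_yCr_x=0$ for $y\ne x$, at most one $r_x$ is nonzero in an irreducible representation. This proves the inequivalence.

Let $C$ act irreducibly on $K$, with $K_0\ne0$. Then $qCq$ is weakly dense in $\B(K_0)$. Suppose that every $r_x$ is zero. By Lemma~\ref{lem:vacuum}(2), $B$ acts irreducibly on $K_0$. This representation of $B$ is equivalent to some $\pi_x$, and so $r_x=qp_x\ne0$, a contradiction.

Thus some $r_x$ is nonzero. The set $r_xCr_x$ is weakly dense in $\B(r_xK)$, and its elements commute by Lemma~\ref{lem:vacuum}(3). Hence $r_xK$ is one-dimensional. It reduces $u_x$, so it is spanned by an eigenvector.
\end{proof}

\subsection{Representations without a vacuum}
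A \emph{path} is a reduced word
\[
 T=b_0u_{x_1}^{n_1}b_1\cdots u_{x_l}^{n_l}b_l
\]
of length $l\ge1$ whose last coefficient $b_l$ belongs to $J_{x_l}^*$. Its \emph{tails} are
\[
 T^{(j)}=b_ju_{x_{j+1}}^{n_{j+1}}\cdots u_{x_l}^{n_l}b_l\qquad(0\le j\le l),
\]
so that $T^{(0)}=T$ and $T^{(l)}=b_l$. By \eqref{eq:wandering} and \eqref{eq:reduced},
\begin{equation}\label{eq:tails}
 T^{(j)}=e_{x_j}T^{(j)},\qquad
 T^{(j-1)}=b_{j-1}p_{x_j}u_{x_j}^{n_j}T^{(j)}\qquad(1\le j\le l).
\end{equation}
The vacuum is the orthogonal complement of the ranges of the paths of length one.

\begin{lemma}[Path calculus]\label{lem:paths}
The following hold in $C$.
\begin{enumerate}
\item The product of paths of lengths $l$ and $l'$ is a path of length $l+l'$.
\item Let $w$ be a word of length $m$, and let $T$ be a path of length $m+1$. Then $wT$ is a linear combination of paths of length at most $2m+1$, all with the same last coefficient as $T$.
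\item Let $T$ and $R$ be paths of lengths $l$ and $l'$, with $l\ge l'$. Then $T^*R$ is a scalar multiple of $(T^{(l')})^*R^{(l')}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The coefficient at the junction belongs to the right ideal $J_{x_l}^*$, which is contained in $\ker x_l$.

(2) Left multiplication by an element of $B$ changes only the first coefficient of a path. Let $T$ be any path of length $l\ge2$, and let $n\ne0$. If $y\ne x_1$, then $u_y^nT$ is a path of length $l+1$. If $y=x_1$, then
\[
 u_y^nT=u_y^n\bigl(b_0-y(b_0)1\bigr)u_y^{n_1}T^{(1)}+y(b_0)u_y^{n+n_1}T^{(1)}.
\]
The first term is a path of length $l+1$, and the second is a path of length $l$ or $l-1$. The last coefficient is unchanged in every case. Starting from length $m+1$, we can apply this step $m$ times.

(3) Mark the letters of $R$ with primes. For $1\le j\le l'$, \eqref{eq:tails} gives
\[
 (T^{(j-1)})^*R^{(j-1)}
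 =(T^{(j)})^*e_{x_j}u_{x_j}^{-n_j}
 \bigl(p_{x_j}b_{j-1}^*b'_{j-1}p_{x'_j}\bigr)
 u_{x'_j}^{n'_j}e_{x'_j}R^{(j)}.
\]
By \eqref{eq:support} and \eqref{eq:wandering}, this is zero unless $x_j=x'_j$ and $n_j=n'_j$. In that case it equals $x_j(b_{j-1}^*b'_{j-1})(T^{(j)})^*R^{(j)}$. Apply this for $j=1,\dots,l'$.
\end{proof}

\begin{proposition}\label{prop:boundary}
Let $\phi$ be a pure state of $C$ whose GNS representation has zero vacuum. Then $\phi$ is a peak state.
\end{proposition}
\begin{proof}
Let $K$ be the GNS space and $\xi$ the cyclic vector. The ranges of the paths of length one have dense span in $K$. By Lemma~\ref{lem:paths}(1), the same is true of the paths of any fixed length $l$. For all $l,k\ge1$, we can therefore choose a finite sum
\[
 z_{l,k}=\sum_jT_jy_j,\qquad\norm{(1-z_{l,k})\xi}<1/k,
\]
where the $T_j$ are paths of length $l$ and $y_j\in C$. Let $C_0$ be the unital $C^*$-algebra generated by all the elements $y_j$, together with all coefficients and unitaries that occur in the chosen paths. It is separable.

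Let $w$ be \emph{any} word, of length $m$. We claim that
\begin{equation}\label{eq:absorb}
 z_{2m+1,k}^*\,w\,z_{m+1,k}\in C_0.
\end{equation}
Let $T$ and $T'$ be chosen paths of lengths $2m+1$ and $m+1$. By Lemma~\ref{lem:paths}(2), $wT'$ is a linear combination of paths $R$ of length at most $2m+1$ with last coefficient in $C_0$. By Lemma~\ref{lem:paths}(3), each $T^*R$ is a scalar multiple of the adjoint of a tail of $T$, multiplied by that last coefficient. So $T^*wT'\in C_0$, and \eqref{eq:absorb} follows.

Suppose that a state $\psi$ agrees with $\phi$ on $C_0$. Its GNS vector $\xi_\psi$ also satisfies $\norm{(1-z_{l,k})\xi_\psi}<1/k$. Hence
\[
 \psi(w)=\lim_k\psi(z_{2m+1,k}^*wz_{m+1,k})
 =\lim_k\phi(z_{2m+1,k}^*wz_{m+1,k})=\phi(w).
\]
Thus $\psi=\phi$.

Finally, choose a dense sequence $(d_n)$ in $C_0\cap\ker\phi$. Since $\phi$ is pure, $d_n=a_n+c_n^*$ with $a_n,c_n\in J_\phi$. Put
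\[
 h=\sum_n\varepsilon_n(a_n^*a_n+c_n^*c_n),
\]
where the numbers $\varepsilon_n>0$ make the series converge in norm. Then $\phi(h)=0$. A state vanishing at $h$ vanishes at every $d_n$ by the Cauchy--Schwarz inequality. It therefore agrees with $\phi$ on $C_0$, and equals $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:resolution}]
Pass to $2\times2$ matrices over the given algebra and form $C$ as in \eqref{eq:C}. By Proposition~\ref{prop:simple}, $C$ is simple and purely infinite. Unitary conjugates of peak states are peak states. Propositions~\ref{prop:circle} and~\ref{prop:boundary} therefore cover every pure state of $C$.
\end{proof}

\subsection{Flags}
We use two classical results about a unital, simple, purely infinite $C^*$-algebra. Neither requires separability. First, such an algebra has real rank zero \cite{Zhang}. Hence each $\sigma$-unital hereditary subalgebra has an increasing sequence of projections as an approximate unit \cite{BP}. Second, two nonzero projections with the same $K_0$-class are Murray--von Neumann equivalent, and every nonzero projection has a nonzero subprojection in each $K_0$-class \cite[\S1]{Cuntz}.

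\begin{lemma}[Flags]\label{lem:flags}
For every pure state $\phi$ of $C$, there are projections $1=f_0\ge f_1\ge\cdots$ in $C$ that decrease to $p_\phi$ in $C^{**}$, and isometries $v_n\in C$ such that $v_nv_n^*=f_n-f_{n+1}$.
\end{lemma}
\begin{proof}
Choose $h\ge0$ such that $\phi$ is the only state vanishing at $h$. Let $(g_n)_{n\ge1}$ be an increasing approximate unit of projections for $\overline{hCh}$. Then $\phi$ is the only state vanishing at every $g_n$. Thus the corner of $C^{**}$ defined by $\inf_n(1-g_n)$ has exactly one normal state, and this infimum is the minimal projection $p_\phi$. Since $C$ has no minimal projections, the sequence is not eventually constant. We may assume that it is strictly increasing.

For $n\ge1$, choose a nonzero subprojection of $g_{n+1}-g_n$ with $K_0$-class $n[1]-[g_n]$, and add it to $g_n$. The resulting projection $g'_n$ satisfies
\[
 g_n\le g'_n\le g_{n+1},\qquad g'_n\ne g_n,\qquad[g'_n]=n[1].
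\]
Put $g'_0=0$ and $f_n=1-g'_n$. Each $f_n-f_{n+1}$ is nonzero and has class $[1]$, so it is equivalent to $1$.
\end{proof}

\section{The generated algebra and its representations}\label{sec:generated}

We now apply the construction of \cite[\S\S3--4]{Tanaka} to $C$. We allow several roots, since this is needed for Corollary~\ref{cor:number} and does not change the proof.

\subsection{The atomic model}
Choose pure states $(\phi_i)_{i\in I}$ of $C$, one from each irreducible class. Write $P_i\in C^{**}$ for their supports, and choose $f_{i,n}$ and $v_{i,n}$ by Lemma~\ref{lem:flags}. Fix a map $o:I\to I$ with $o\circ o=o$, and call the elements of its range \emph{roots}. For Theorem~\ref{thm:main}, $o$ will be constant.

The partial isometries $v_{o(i),n}v_{i,n}^*$, $n\ge0$, have orthogonal initial projections and orthogonal final projections. Hence the sums
\[
 s_{i,N}=\sum_{n<N}v_{o(i),n}v_{i,n}^*\in C
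\]
converge $*$-strongly to a partial isometry $S_i\in C^{**}$ with
\[
 S_i^*S_i=1-P_i,\qquad S_iS_i^*=1-P_{o(i)}.
\]
Let $\Pi$ be the direct sum of the GNS representations of the $\phi_i$, acting on $H=\bigoplus_iH_i$ with cyclic vectors $\zeta_i\in H_i$. Then $\Pi(P_i)=\theta_{\zeta_i,\zeta_i}$, so
\[
 L_i=\Pi(S_i)+\theta_{\zeta_{o(i)},\zeta_i}
\]
is unitary. If $i$ is a root, then $L_i=1$. Identify $C$ with $\Pi(C)$ and set
\begin{equation}\label{eq:A}
 A=C^*(C,\{L_i:i\in I\})\subseteq\B(H).
\end{equation}
The following identities hold in $A$:
\begin{equation}\label{eq:finite}
 L_i(1-f_{i,N})=s_{i,N},\qquad L_i^*(1-f_{o(i),N})=s_{i,N}^*.
\end{equation}

For each root $k$, the space $H^k=\bigoplus_{o(i)=k}H_i$ reduces $A$. Let $\Pi^k$ be the corresponding representation of $A$. An operator on $H^k$ commuting with $C$ is a scalar on each $H_i$. If it also commutes with the $L_i$, then these scalars agree, because $L_i\zeta_i=\zeta_k$. So $\Pi^k$ is irreducible. Different roots give inequivalent representations, since their restrictions to $C$ are disjoint.

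\subsection{All representations}

\begin{theorem}\label{thm:representations}
The algebra $A$ has the following properties.
\begin{enumerate}
\item Every representation of $A$ is a direct sum of copies of the $\Pi^k$ and a representation $\rho$ with $\rho(A)''=\rho(C)''$.
\item Every irreducible representation of $A$ is equivalent to some $\Pi^k$.
\item A representation $\sigma$ of $C$ with $\sigma(P_i)=0$ for all $i$ extends to a representation of $A$ on the same space, with the same weak closure.
\item The algebra $A$ is simple and purely infinite.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\rho$ be any representation of $A$ on $K$, and put $\sigma=\rho|_C$. Apply $\rho$ to \eqref{eq:finite} and take strong limits on $K$. This gives
\begin{equation}\label{eq:limits}
 \rho(L_i)\sigma(1-P_i)=\sigma(S_i),\qquad
 \rho(L_i)^*\sigma(1-P_{o(i)})=\sigma(S_i)^*.
\end{equation}
In particular, $\rho(L_i)\sigma(P_i)\rho(L_i)^*=\sigma(P_{o(i)})$.

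\emph{Step 1: a copy of the atomic model.}
Suppose that some $\sigma(P_i)$ is nonzero. Then $\sigma(P_k)\ne0$ for a root $k$. Let $\eta_k$ be any unit vector in its range. For $o(i)=k$, put $\eta_i=\rho(L_i)^*\eta_k$. This is a unit vector in the range of $\sigma(P_i)$. By \eqref{eq:support}, it induces $\phi_i$, and the $C$-cyclic subspaces of these vectors are mutually orthogonal. Hence there is an isometry $W:H^k\to K$ that intertwines the actions of $C$ and satisfies $W\zeta_i=\eta_i$. It also intertwines the actions of $C^{**}$.

For $\zeta\in H^k$ and $j\in I$, \eqref{eq:limits} gives
\[
 \begin{aligned}
 \rho(L_j)W\zeta
 &=W\Pi(S_j)\zeta+\rho(L_j)W\Pi(P_j)\zeta\\
 &=W\Pi(S_j)\zeta+\ip{\zeta}{\zeta_j}\eta_k=WL_j\zeta.
 \end{aligned}
\]
Here $\ip{\zeta}{\zeta_j}=0$ if $o(j)\ne k$. Since $\rho(L_j)$ and $L_j|_{H^k}$ are unitary, $W$ intertwines their adjoints as well. Thus $\ran W$ reduces $\rho$ and carries a copy of $\Pi^k$.

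\emph{Step 2: assertions (1)--(3).}
If every $\sigma(P_i)$ is zero, then $\rho(L_i)=\sigma(S_i)$, so $\rho(A)''=\sigma(C)''$. By Step~1, this applies on the orthogonal complement of a maximal orthogonal family of copies of the $\Pi^k$. This proves (1).

If $\rho$ were irreducible with every $\sigma(P_i)$ zero, then $\sigma$ would be irreducible. It would be the GNS representation of some $\phi_i$, in which $P_i$ is nonzero. So Step~1 applies to every irreducible $\rho$, proving (2).

For (3), realize $\sigma$ as a subrepresentation of the restriction to $C$ of a representation of $A$ \cite[\S4.1]{Pedersen}. By \eqref{eq:limits}, the operators $L_i$ and $L_i^*$ act on the space of $\sigma$ as $\sigma(S_i)$ and $\sigma(S_i)^*$. That space therefore reduces $A$, and the weak closures agree.

\emph{Step 3: simplicity.}
By Step~1, the vector state of $\zeta_k$, for a root $k$, is the only state of $A$ equal to $1$ on every $f_{k,n}$. Let $a\in A$ be positive and nonzero. Choose a root $k$ and $y\in A$ with $\ip{y^*ay\zeta_k}{\zeta_k}=1$. Then
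\[
 f_{k,n}y^*ayf_{k,n}\ge\tfrac12f_{k,n}
\]
for some $n$. Otherwise there would be states $\psi_n$ with $\psi_n(f_{k,n})=1$ and $\psi_n(y^*ay)<\frac12$, and a cluster point would contradict the uniqueness just noted. It follows that $v_{k,n}^*y^*ayv_{k,n}$ is invertible. This proves (4).
\end{proof}

\section{The conditional expectation and nuclearity}\label{sec:expectation}

\subsection{Extending the expectation}
The unitaries $L_i$ are built from strong limits. To obtain an expectation with values in $B$, rather than in its weak closure, we need convergence in norm after compression.

\begin{proposition}\label{prop:expectation}
The expectation $E:C\to B$ extends to a conditional expectation from $A$ onto $B$.
\end{proposition}
\begin{proof}
Consider the defining representation of $C$ on $F$. Its vacuum contains $\ran V$ and is therefore cyclic. Thus every nonzero subrepresentation has nonzero vacuum. No $u_x$ has an eigenvector in $F$, so Proposition~\ref{prop:circle} shows that there is no irreducible subrepresentation. Hence every $P_i$ vanishes on $F$. By Theorem~\ref{thm:representations}(3), the representation extends to a representation $\rho$ of $A$ on $F$.

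Fix $i\in I$ and $c\in C$. The positive elements $b_n=E(c^*f_{i,n}c)$ of $B$ decrease. Each pure state $\psi$ of $B$ is induced by a unit vector $\eta\in G$, and
\[
 \psi(b_n)=\norm{f_{i,n}cV\eta}^2\longrightarrow0.
\]
The function $\psi\mapsto\inf_n\psi(b_n)$ is affine and upper semicontinuous on the state space of $B$. It attains its maximum at a pure state, so it vanishes identically. Dini's theorem now gives
\[
 \norm{f_{i,n}cV}^2=\norm{b_n}\longrightarrow0.
\]
By \eqref{eq:finite},
\[
 \begin{aligned}
 \norm{\rho(L_i)cV-s_{i,N}cV}&=\norm{f_{i,N}cV}\longrightarrow0,\\
 \norm{\rho(L_i)^*cV-s_{i,N}^*cV}&=\norm{f_{o(i),N}cV}\longrightarrow0.
 \end{aligned}
\]
The norm closure of $CV$ in $\B(G,F)$ is therefore invariant under left multiplication by $\rho(A)$. Since $V^*CV=\pi(B)$, we obtain $V^*\rho(A)V\subseteq\pi(B)$. The map $a\mapsto\pi^{-1}(V^*\rho(a)V)$ is the required expectation.
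\end{proof}

\subsection{Nuclearity}
A $C^*$-algebra is nuclear if and only if each of its representations generates an injective von Neumann algebra. Injectivity passes to commutants and to direct products; see \cite[\S\S IV.2--IV.3]{Blackadar} for these facts.

We also use a fact about graph algebras. Suppose that a $C^*$-algebra is generated by mutually orthogonal projections $p_x$ and by partial isometries with mutually orthogonal ranges. Suppose that each initial projection is one of the $p_x$, and that each final projection lies under one of the $p_x$. Then the algebra is nuclear. Indeed, it is the closure of a directed union of quotients of Toeplitz algebras of finite graphs \cite{FR}, and these are nuclear \cite[\S7]{Katsura}.

\begin{proposition}\label{prop:nuclear}
If $B$ is nuclear, then $C$ and $A$ are nuclear.
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:representations}(1), it suffices to treat $C$. Let $\sigma$ be a representation of $C$ on $K$. We show that $\sigma(C)'$ is injective. Splitting by the central support of $q$ in $\sigma(C)''$, we may assume that this central support is $1$ or $0$.

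\emph{The vacuum is cyclic.}
Restriction to $K_0$ identifies $\sigma(C)'$ with the commutant of $q\sigma(C)q$ in $\B(K_0)$. As a representation of $B$,
\[
 K_0=K_c\oplus\bigoplus_{x\in X}(G_x\otimes r_xK),
\]
where $K_c$ has no irreducible subrepresentation. By Lemma~\ref{lem:vacuum}(2), the commutant in question is isomorphic to
\[
 (\sigma(B)|_{K_c})'\times\prod_{x\in X}C^*(u_x|_{r_xK})'.
\]
Every factor is injective.

\emph{The vacuum is zero.}
By \eqref{eq:wandering}, the spaces $Bp_xK$ have dense span in $K$. Thus $K=\bigoplus_x(G_x\otimes p_xK)$ as a representation of $B$. Put $p=\sum_xp_x$. Restriction to $pK$ identifies $\sigma(B)'$ with the commutant of the $p_x$ in $\B(pK)$.

Choose an orthonormal basis of each $G_y$ containing $\xi_y$. For each basis vector $\beta\in G_y$, choose $b_\beta\in B$ with $\pi_y(b_\beta)\xi_y=\beta$, and put $Y_\beta=b_\beta p_y\in\B(K)$. This partial isometry maps $p_yK$ onto $\beta\otimes p_yK$. For fixed $x$, the final projections of the $Y_\beta$ with $\beta\ne\xi_x$ sum to $e_x$. Hence the operators
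\[
 Y_{x,n,\beta}=u_x^nY_\beta\qquad(x\in X,\ n\ne0,\ \beta\ne\xi_x)
\]
are partial isometries with mutually orthogonal ranges. The initial projection of $Y_{x,n,\beta}$ is $p_y$, where $\beta\in G_y$, and its range lies in $p_xK$. Together with the $p_x$, these operators generate a nuclear $C^*$-algebra $\mathcal T$ on $pK$.

Every $Z\in\sigma(C)'$ restricts to an element of $\mathcal T'$. Conversely, suppose that $Z\in\sigma(B)'$ restricts to an element of $\mathcal T'$. Then $Zu_x^nY_\beta=u_x^nZY_\beta$ for $\beta\ne\xi_x$, and so
\[
 Zu_x^ne_x=u_x^nZe_x\qquad(n\in\Z).
\]
Thus $Zu_x-u_xZ$ vanishes on every $u_x^ne_xK$. These spaces span $K$ by Lemma~\ref{lem:vacuum}(1), so $Z\in\sigma(C)'$. Therefore $\sigma(C)'\cong\mathcal T'$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $B$ be an arbitrary unital $C^*$-algebra. The algebra $M_2(B)$ has no characters and has a conditional expectation onto its diagonal copy of $B$. It has the same cardinality and spectrum as $B$, and it is nuclear when $B$ is. We may therefore assume that $B$ has no characters.

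Form $A$ as in \eqref{eq:A}, with a single root. By Theorem~\ref{thm:representations}, it is simple and purely infinite and has a unique irreducible representation. Propositions~\ref{prop:expectation} and~\ref{prop:nuclear} give the expectation and show that $A$ is nuclear when $B$ is. The converse follows from the existence of the expectation.

Put $\kappa=(|B|\cdot|\widehat B|)^{\aleph_0}$. The algebra $C$ has at most $\kappa$ generators, so $|C|\le\kappa^{\aleph_0}=\kappa$. Each pure state of $C$ is determined by one element of $C$. Hence $|I|\le\kappa$, and so $|A|\le\kappa$.

Conversely, let $D\supseteq B$ be any $C^*$-algebra with a unique irreducible representation, acting on $H_D$. Pure states of $B$ extend to pure states of $D$, so $H_D$ contains a copy of every irreducible representation of $B$. By transitivity, $|\widehat B|\le|H_D|\le|D|$. A nonzero Banach space of density $\delta$ has cardinality $\delta^{\aleph_0}$, so $|D|^{\aleph_0}=|D|$. Therefore $\kappa\le|D|$.
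\end{proof}

\section{Consequences}\label{sec:consequences}

The number of irreducible representations can be prescribed freely.

\begin{corollary}\label{cor:number}
Let $\nu\ge1$ be any cardinal. Every unital $C^*$-algebra $B$ is the range of a conditional expectation on a unital simple $C^*$-algebra $A$ with $|\widehat A|=\nu$. If $B$ is nuclear, then $A$ can be taken nuclear.
\end{corollary}
\begin{proof}
Apply the construction to $M_2(B\otimes C(Y))$, where $Y$ is a compact Hausdorff space with at least $\nu$ points. By Proposition~\ref{prop:circle}, $|I|\ge|X|\ge\nu$. Choose $o$ with exactly $\nu$ roots, and use Theorem~\ref{thm:representations} and Propositions~\ref{prop:expectation} and~\ref{prop:nuclear}.
\end{proof}

Tanaka's algebra has the hyperfinite $\mathrm{II}_1$ factor as a weak closure. Up to passing to a corner, every diffuse von Neumann algebra occurs in this way.

\begin{corollary}\label{cor:weak}
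Let $M$ be a von Neumann algebra without minimal projections. There are a unital $C^*$-algebra $A$ with a unique irreducible representation and a representation $\rho$ of $A$ such that $M$ is isomorphic to a corner of $\rho(A)''$ defined by a projection of central support $1$.
\end{corollary}
\begin{proof}
Take $B=M_2(M)$, with a faithful normal representation $\sigma$. Then $\sigma(p_x)=0$ for every $x$, since a nonzero $\sigma(p_x)$ would be a minimal projection of $\sigma(B)''=\sigma(B)$. Let $(K,\rho,W)$ be the minimal Stinespring dilation of $\sigma\circ E$. The isometry $W$ intertwines the actions of $B$, so $p_xW=0$.

If $T$ is a path of length one, then $TT^*$ is a reduced word. Thus $E(TT^*)=0$ and $\rho(T)^*W=0$. This shows that $\ran W\subseteq K_0$. By \eqref{eq:propagation}, every reduced word of positive length maps $\ran W$ into $K_0^\perp$. Minimality gives $K_0=\ran W$. Hence $q$ has central support $1$ in $\rho(C)''$, and $q\rho(C)''q\cong M_2(M)$.

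It follows that $\rho(C)''$ has no minimal projections, so $\rho(P_i)=0$ for all $i$. By Theorem~\ref{thm:representations}(3), $\rho$ extends to $A$ with the same weak closure. A diagonal matrix unit of $M_2(M)$ is the required projection.
\end{proof}

Tanaka showed that a counterexample of density $\aleph_1$ exists exactly when the continuum hypothesis holds, that is, when $\aleph_1^{\aleph_0}=\aleph_1$ \cite[Corollary~6.3]{Tanaka}. We now consider the other cardinals. Unitality matters here, because tensoring with the compact operators on a large Hilbert space increases the density without changing the spectrum.

\begin{corollary}\label{cor:density}
Let $\kappa$ be an infinite cardinal.
\begin{enumerate}
\item If $\kappa^{\aleph_0}=\kappa$, there is a unital nuclear counterexample to Naimark's problem of density $\kappa$, whose irreducible representation has dimension $\kappa$.
\item If $\kappa$ is a strong limit cardinal of countable cofinality, there is no unital counterexample of density $\kappa$.
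\end{enumerate}
In particular, under the generalized continuum hypothesis, a unital counterexample of density $\kappa$ exists if and only if $\kappa$ has uncountable cofinality.
\end{corollary}
\begin{proof}
(1) Apply Theorem~\ref{thm:main} to the unitization of $c_0(\kappa)$. The resulting algebra contains $\kappa$ orthogonal nonzero projections, so $\kappa\le\dim H\le\dens(A)\le|A|=\kappa$.

(2) Suppose that $D\subseteq\B(H_D)$ is such a counterexample, acting irreducibly. It is simple, since $0$ is its only primitive ideal. We have $\dim H_D\le\kappa\le2^{\dim H_D}$, and hence $\dim H_D=\kappa$. By Rosenberg's theorem, $\kappa$ is uncountable. If $d\in D$ is nonzero, then $1$ is a finite sum of elements $ydy'$. So the closed range of $d$ has dimension $\kappa$.

Write $H_D$ as the closure of an increasing union of closed subspaces $K_n$, $n\ge1$, of infinite dimension less than $\kappa$. Let $Q_n$ be the weak$^*$ closure of the set of vector states coming from $K_n$. This Hausdorff space has a dense subset of cardinality at most $\dim K_n$, so
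\[
 |Q_n|\le2^{2^{\dim K_n}}<\kappa.
\]
We construct positive contractions $h_n\in D$ such that, with $y_n=h_1+\dots+h_n$,
\begin{equation}\label{eq:diagonal}
 \psi(h_n)\ge\tfrac12\quad(\psi\in Q_n),\qquad\min\operatorname{sp}(y_n)<1.
\end{equation}

Start with $y_0=0$. The closed range of $(1-y_{n-1})_+$ has an orthonormal basis of cardinality $\kappa$. The corresponding pure states have orthogonal supports in $D^{**}$, and each $\psi\in Q_n$ is nonzero on only countably many of these supports. Choose a basis vector $\eta$, with vector state $\phi$, such that $\psi(p_\phi)=0$ for every $\psi\in Q_n$. By Dini's theorem, some member $h_n$ of an increasing approximate unit of $J_\phi\cap J_\phi^*$ satisfies the first condition in \eqref{eq:diagonal}. The second holds because $h_n\eta=0$ and $\ip{y_{n-1}\eta}{\eta}<1$.

The function $\psi\mapsto\sup_n\psi(y_n)\in[0,\infty]$ is affine and lower semicontinuous on the state space. By compactness its minimum is at most $1$. The minimizers form a closed face, which contains a pure state. By uniqueness of the irreducible representation, this state is induced by a unit vector $\zeta\in H_D$. Then $\ip{h_n\zeta}{\zeta}\to0$. But $\zeta$ is a norm limit of unit vectors $\zeta_n\in K_n$, which contradicts \eqref{eq:diagonal}.

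Under the generalized continuum hypothesis, (1) applies to every cardinal of uncountable cofinality and (2) to every other infinite cardinal.
\end{proof}

The algebras of Theorem~\ref{thm:main} have no tracial state. We do not know whether every $C^*$-algebra with a faithful tracial state embeds in a \emph{tracial} counterexample. Our last observation shows that a construction based on peak states cannot give such a result.

\begin{proposition}\label{prop:trace}
Let $D$ be a unital $C^*$-algebra with a faithful tracial state $\tau$. If every pure state of $D$ is a peak state, then $D$ has no $C^*$-subalgebra isomorphic to $\ell^\infty$.
\end{proposition}
\begin{proof}
Suppose that $\ell^\infty=C(\beta\mathbb N)\subseteq D$. Choose a point $\omega\in\beta\mathbb N$ that is not an atom of the measure $\tau|_{\ell^\infty}$, and extend evaluation at $\omega$ to a pure state $\phi$ of $D$. Choose $h\ge0$ such that $\phi$ is the only state vanishing at $h$. Put $g_n=(1-nh)_+\ne0$ and
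\[
 \psi_n(d)=\tau(g_nd)/\tau(g_n)\qquad(d\in D).
\]
These are states with $\psi_n(h)\le1/n$, so they converge weak$^*$ to $\phi$. Since $\psi_n\le\tau/\tau(g_n)$, their restrictions to $\ell^\infty$ have no atom at $\omega$. By Grothendieck's theorem \cite{Grothendieck}, weak$^*$ convergent sequences in $(\ell^\infty)^*$ converge weakly. The limit therefore has no atom at $\omega$, although it is the point mass there. This is a contradiction.
\end{proof}

\section*{AI use statement}
The construction, the proofs, and the text of this paper were produced by an AI system. They have not been formalized or refereed.

\end{document}
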